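\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\br{\mathbf{r}}
\def\bw{\mathbf{w}}
\def\bu{\mathbf{u}}
\def\bl{\boldsymbol{\lambda}}
\def\bn{\boldsymbol{\nu}}
\def\bk{\boldsymbol{\kappa}}
\def\ord{\operatorname{ord}}
\def\Spec{\operatorname{Spec}}
\def\End{\operatorname{End}}
\def\Pic{\operatorname{Pic}}

\begin{document}

\title[Gorenstein weight varieties and configurations of flags]{Gorenstein coordinate rings of weight varieties and configurations of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manon classified the Gorenstein rings of invariants of weighted points on the projective line. We extend this to all weight varieties: for every simple group and all weights $\lambda,\mu$, we read off from the Dynkin diagram whether $\bigoplus_k V(k\lambda)_{k\mu}$ is Gorenstein. This includes weighted points in every projective space and all Gelfand--Tsetlin polytopes of fixed content. We also classify, in terms of Schubert calculus, the Gorenstein rings of invariants of configurations of flags, for $SL_m$ with arbitrary weights and for every simple group when three of the weights are regular.
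\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $R$ be a finitely generated, non-negatively graded Cohen--Macaulay domain with $R_0=\C$, and let $\Omega_R$ be its graded canonical module. Then $R$ is \emph{Gorenstein} when $\Omega_R\cong R(-a)$ for some $a$. As in \cite{M} we call $a$ the \emph{$a$-invariant}; the sign is opposite to that of \cite{BH}, our general reference.

Let $G$ be a simple, simply connected complex group with maximal torus $T$, Weyl group $W$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and fundamental coweights $\omega_i^\vee$, numbered as in Bourbaki. A weight has two sets of coordinates,
$$\nu=\sum_i\nu_i\,\omega_i=\sum_i\nu^i\alpha_i.$$
We write $V(\nu)$ for the irreducible module of highest weight $\nu$, which is $0$ if $\nu$ is not dominant, and $V(\nu)_\eta$ for its weight spaces. The Borel subgroup $B$ is the one with negative roots, so that $V(\nu)=H^0(G/B,L_\nu)$. A dominant weight $\lambda$ is ample on a flag variety $G/P_\lambda$. The anticanonical weight $\kappa(\lambda)$ of $G/P_\lambda$ is the sum of the positive roots not orthogonal to $\lambda$.

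\begin{definition}
For dominant weights $\lambda,\mu$ and a tuple $\bl=(\lambda(1),\dots,\lambda(n))$ of dominant weights, put
$$R(\lambda,\mu)=\bigoplus_{k\ge0}V(k\lambda)_{k\mu},\qquad
R(\bl)=\bigoplus_{k\ge0}\Big(\bigotimes_{j=1}^nV(k\lambda(j))\Big)^G.$$
We always assume that the $(\lambda-\mu)^i$ are non-negative integers, and that $\sum_j\lambda(j)$ lies in the root lattice.
\end{definition}
\noindent
These assumptions only discard the ring $\C$ and normalize the grading. The first ring is the coordinate ring of the weight variety $(G/P_\lambda)/\!/_\mu T$, and the second is that of the configuration space $\big(\prod_jG/P_{\lambda(j)}\big)/\!/G$. Both have rational singularities by Boutot's theorem \cite{Bo}, so they are normal and Cohen--Macaulay.

Both families contain the ring of invariants of $n$ points on $\PP^1$ with weights $\br$, the first for the Grassmannian of $2$-planes and the second for $G=SL_2$. For $n\ge4$ and $0<r_j<\frac12\sum r_l$, the main theorem of Manon \cite{M} can be stated as follows. The ring is Gorenstein exactly when, for some $a$,
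\begin{equation}\label{manon}
a\br=(2,\dots,2)+\sum N_{jl}(e_j+e_l),\qquad N_{jl}\ge n-4,
\end{equation}
where the sum runs over a family of pairs $\{j,l\}$ any two of which meet. The case of equal weights is due to Hering and Howard, see \cite{HH}. Faust and Manon \cite{FM} later studied parabolic $SL_2$-bundles in higher genus. These papers rely on toric degenerations special to $SL_2$.

We use geometric invariant theory instead, and results on polytopes come out as consequences. By Stanley \cite[Theorem 4.4]{St}, the Hilbert function of a Cohen--Macaulay graded domain decides whether it is Gorenstein. So our theorems apply verbatim to the normal semigroup algebras of Gelfand--Tsetlin polytopes of fixed content and of hive polytopes. The divisors without stable points play the central role. Unstable loci in flag varieties were studied in \cite{Zh,ST,BBS}, and the divisors we need for configurations of flags are of the kind used by Belkale and Kiers \cite{BKi}.

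\begin{definition}
The pair $(\lambda,\mu)$ is \emph{primitive} if $(\lambda-\mu)^i>0$ for all $i$. It is \emph{exceptional} if $G$ has type $A_\ell$ and $\lambda$ is a multiple of $\omega_1$ or $\omega_\ell$, or if $G$ has type $B_\ell$, $\ell\ge2$, and $\lambda$ is a multiple of $\omega_1$. We regard $C_2$ as $B_2$.
\end{definition}
\noindent
The first step is to find the canonical module. The method is that of Knop \cite{Kn}.

\begin{theorem}\label{canonical}
Let $(\lambda,\mu)$ be primitive and not exceptional, and let $\kappa=\kappa(\lambda)$. Then
$$\Omega_{R(\lambda,\mu)}=\bigoplus_kV(k\lambda-\kappa)_{k\mu}.$$
Its lowest degree is the least integer $a$ with $a\lambda_i\ge\kappa_i$ and $a(\lambda-\mu)^i\ge\kappa^i$ for all $i$.
\end{theorem}
\noindent
Section \ref{seccanonical} contains the proof. A \emph{string} is a sequence $(j_1,\dots,j_q)$ of nodes of the Dynkin diagram which, in this order, form a subdiagram of type $A_q$.

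\begin{definition}
Let $\nu$ and $\eta$ be weights and put $c_j=(\nu-\eta)^j$. The pair $(\nu,\eta)$ is \emph{thin} if $\nu$ and $\eta$ are dominant, the $c_j$ are non-negative integers, and every connected component of $\{j:c_j>0\}$ is a string $(j_1,\dots,j_q)$ with $\nu_{j_2}=\dots=\nu_{j_q}=0$.
\end{definition}
\noindent
Our main theorem has the same two conditions as Manon's. The stars and triangles of \eqref{manon} become strings, and $n-4$ becomes
$$b_i=\kappa^i-\kappa_i.$$

\begin{theorem}\label{main}
Let $(\lambda,\mu)$ be primitive and not exceptional. Let $a$ be a positive integer, $\nu=a\lambda-\kappa$ and $c_j=(\nu-a\mu)^j$. Then $R(\lambda,\mu)$ is Gorenstein with $a$-invariant $a$ if and only if
\begin{enumerate}
\item the pair $(\nu,a\mu)$ is thin, and
\item $c_{j_q}\ge b_{j_1}$ for each of its strings $(j_1,\dots,j_q)$, and $\nu_i\ge b_i$ for each node $i$ with $c_i=0$ and $\nu_i\ne0$.
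\end{enumerate}
\end{theorem}
\noindent
We prove this in section \ref{secmain}. Only the value of $a$ given by theorem \ref{canonical} has to be tested. The next theorem, proved in section \ref{secrest}, covers all other pairs.

\begin{theorem}\label{rest}
\begin{enumerate}
\item For an exceptional pair of type $A$, $R(\lambda,\mu)=\C[t]$.
\item For a primitive exceptional pair of type $B_\ell$, put $e=(\lambda-\mu)^\ell$. Then $R(\lambda,\mu)$ is Gorenstein if and only if $e\mid 2\ell-1$, or $e$ is even and $e\mid 2\ell$. The $a$-invariant is then $\lceil(2\ell-1)/e\rceil$.
\item For any pair, restrict $(\lambda,\mu)$ to each connected component of the subdiagram $\{i:(\lambda-\mu)^i>0\}$, and discard the restrictions which are exceptional of type $A$. The others are primitive, and $R(\lambda,\mu)$ is Gorenstein if and only if their rings are all Gorenstein with the same $a$-invariant.
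\end{enumerate}
\end{theorem}
\noindent
If $\sum r_j=md$, the ring of invariants of $n$ points in $\PP^{m-1}$ with weights $\br$ is $R(d\omega_m,\br)$ for $SL_n$. In this case we get the following.

\begin{corollary}\label{points}
Let $2\le m\le n-2$, $\sum r_j=md$ and $0<r_j<d$. The ring of invariants of $n$ points in $\PP^{m-1}$ with weights $\br$ is Gorenstein with $a$-invariant $a$ if and only if
$$a\br=(m,\dots,m)+\sum_KN_K\sum_{j\in K}e_j,\qquad N_K\ge m(n-m)-n.$$
Here the $N_K$ are positive integers, and $K$ runs over a possibly empty family of $m$-subsets of $\{1,\dots,n\}$ which all contain a common $(m-1)$-set or all lie in a common $(m+1)$-set.
\end{corollary}

We turn to configurations of flags. Put $X=\prod_jG/P_{\lambda(j)}$ and $\bk=(\kappa(\lambda(j)))_j$, and view $\Pic X$ as a group of $n$-tuples of weights. Let $Q_i\supset B$ be the maximal parabolic subgroup of the node $i$, and let $X_w=\overline{BwQ_i}/Q_i$. To an $n$-tuple $\bw=(w_1,\dots,w_n)$ indexing Schubert varieties of $G/Q_i$ we attach the linear form
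$$\delta_\bw(\bn)=\sum_j\langle\nu(j),w_j\omega_i^\vee\rangle .$$
When $\sum_j\operatorname{codim}X_{w_j}=\dim G/Q_i+1$, we also attach a tuple of weights $\epsilon_\bw$. If $\dim X_{s_kw_j}>\dim X_{w_j}$, the coefficient of $\omega_k$ in its $j$-th entry is the intersection number $[X_{w_1}]\cdots[X_{s_kw_j}]\cdots[X_{w_n}]$. Otherwise this coefficient is $0$.

\begin{definition}
Such a tuple $\bw$, for any node $i$, is a \emph{wall} if $\epsilon_\bw\in\Pic X$ and $\delta_\bw(\epsilon_\bw)>0$. Its \emph{threshold} is $b_\bw=-\delta_\bw(\bk)/\delta_\bw(\epsilon_\bw)$. Walls $\bw,\bu$ are \emph{orthogonal} if $\delta_\bw(\epsilon_\bu)=\delta_\bu(\epsilon_\bw)=0$.
\end{definition}

\begin{theorem}\label{flags}
Suppose that $G=SL_m$, or that at least three of the $\lambda(j)$ are regular. Suppose that $X$ has a stable point for $\bl$ and that $\dim X>\dim G$. Then $R(\bl)$ is Gorenstein with $a$-invariant $a>0$ if and only if
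$$a\bl=\bk+\sum_\bw N_\bw\,\epsilon_\bw,\qquad N_\bw\ge b_\bw,$$
where the $N_\bw$ are integers and $\bw$ runs over a family of pairwise orthogonal walls.
\end{theorem}
\noindent
This is proved in section \ref{secflags}. The cases with no stable point, or with $\dim X\le\dim G$, are settled by reduction in section \ref{secrest}. For $SL_2$ the walls are the pairs $\{j,l\}$, with $\epsilon=e_j+e_l$ and threshold $n-4$. Two distinct pairs are orthogonal exactly when they meet, so we recover \eqref{manon}. The one case we leave open is $R(\bl)$ outside type $A$ with fewer than three regular weights.

Our last theorem, proved in section \ref{secainv}, lists the $a$-invariants which occur. For points on the line it sharpens the restriction $a\mid2(n-2)$ of \cite{M} to: $a=2$ or $a\mid n-2$.

\begin{theorem}\label{ainv}
Fix a nonempty, non-exceptional support $I=\{i:\lambda_i>0\}$. A positive integer $a$ is the $a$-invariant of a Gorenstein ring $R(\lambda,\mu)$ with $(\lambda,\mu)$ primitive if and only if there is a possibly empty family of disjoint, mutually non-adjacent strings starting in $I$ such that
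\begin{enumerate}
\item $a\mid\kappa^j$ for every node $j$ outside the strings, and
\item $a\mid\kappa_j$ for every non-initial node $j$ of a string.
\end{enumerate}
In corollary \ref{points} the $a$-invariants are exactly the divisors of $m$ and of $n-m$.
\end{theorem}

\section{Proof of theorem \ref{canonical}.}\label{seccanonical}

We begin in a setting which covers both families. Let $X$ be a product of flag varieties, $L$ an ample line bundle, and $Y=\Spec\bigoplus_kH^0(X,L^k)$. Let a connected reductive group $H$ act on $(X,L)$. Put $R=\C[Y]^H$ and $Z=\Spec R$, with quotient map $\pi:Y\to Z$. We assume that $\dim Z\ge2$ and that $Y$ has a stable point, that is, one with closed orbit and finite stabilizer. Then the general fiber of $\pi$ is an orbit, and $\C(Z)=\C(Y)^H$.

The module $\Omega_R$ consists of the rational top forms on $Z$ with no pole along a divisor. For a rational top form $\theta$ on $Z$, let $\tilde\theta$ be the rational top form on $Y$ whose contraction with the vector fields of a fixed basis of $\operatorname{Lie}H$ is $\pi^*\theta$. Since $H$ acts trivially on $\det\operatorname{Lie}H$, the map $\theta\mapsto\tilde\theta$ is a degree preserving bijection onto the invariant rational top forms. Forms of degree $k$ on $Y$ are the same as rational sections of $K_X\otimes L^k$.

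A prime divisor $D\subset Y$ is \emph{contracted} if $\pi(D)$ has codimension at least $2$. We use the same word for a divisor of $X$ whose cone is contracted. A contracted divisor contains no stable point, because the fibers through stable points have dimension $\dim H$.

Every prime divisor $E\subset Z$ is dominated by a prime divisor of $Y$, because $\pi$ is surjective and $E$ is generically Cartier. In particular, an invariant rational function on $Y$ whose poles are all contracted lies in $R$.

We call the action \emph{unramified} if, at a general point of each non-contracted prime divisor, the stabilizer is finite and $\pi$ is smooth. This is automatic for divisors which dominate $Z$. Contraction of top forms is injective on the fiber at any smooth point with finite stabilizer. So for an unramified action and $\theta\neq0$,
\begin{equation}\label{orders}
\ord_D\tilde\theta=\begin{cases}\ord_E\theta&\text{if $\overline{\pi(D)}$ is a divisor $E$},\\0&\text{if $\overline{\pi(D)}=Z$}.\end{cases}
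\end{equation}

\begin{proposition}\label{forms}
Suppose the action is unramified.
\begin{enumerate}
\item A nonzero form $\theta$ generates $\Omega_R$ if and only if all zeros and poles of $\tilde\theta$ are contracted.
\item If a general point of every prime divisor of $Y$ has finite stabilizer, then $\Omega_R=\bigoplus_kH^0(X,K_X\otimes L^k)^H$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $Z$ is normal, $\theta$ generates $\Omega_R$ exactly when its divisor is zero. So (1) follows from \eqref{orders}. The same formula shows that $\theta\in\Omega_R$ when $\tilde\theta$ has no poles.

Conversely, let $\theta\in\Omega_R$. Since $Z$ has rational singularities, $\theta$ is regular on a resolution $Z'\to Z$. The rational map $Y\dashrightarrow Z'$ is defined in codimension one, so $\pi^*\theta$ has no poles. Under the hypothesis of (2), neither has $\tilde\theta$.
\end{proof}

Call the action \emph{split} if every prime divisor of $X$ meets an $H$-stable open set which is equivariantly isomorphic to a product $H\times U$.

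\begin{proposition}\label{split}
A split action satisfies all hypotheses of proposition \ref{forms}.
\end{proposition}

\begin{proof}
The preimage of such an open set in $Y\setminus\{0\}$ is a product $H\times U'$, and every prime divisor of $Y$ meets one of these. The stabilizers there are trivial. The morphism $U'\to Z$ is birational and $Z$ is normal, so it is a local isomorphism at any point lying over the generic point of a divisor. Hence $\pi$ is smooth there.
\end{proof}

Splitting will come from the following fact about roots.

\begin{proposition}\label{roots}
Let $\lambda\ne0$ be dominant and not exceptional, and let $\Psi$ be the set of positive roots not orthogonal to $\lambda$. For every $\beta\in\Psi$, the set $\Psi\setminus\{\beta\}$ generates the root lattice.
\end{proposition}

\begin{proof}
For a connected set $K$ of nodes, $\alpha_K=\sum_{j\in K}\alpha_j$ is a root. If $\lambda_i>0$, the $\alpha_K$ with $K$ a path starting at $i$ form a basis $\mathcal B_i\subset\Psi$ of the root lattice. Suppose that the claim fails for $\beta$. Then $\beta$ lies in every $\mathcal B_i$, and it is not an integer combination of the other elements of $\Psi$.

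If $\lambda_i,\lambda_j>0$ with $i\ne j$, then $\beta=\alpha_K$ for the path $K$ from $i$ to $j$. But $\alpha_K=\alpha_i+\alpha_{K\setminus i}$. Hence $\lambda$ is a multiple of one $\omega_i$, and $\beta^i=1$.

Let $\mathfrak u$ be the sum of the root spaces of $\Psi$. Its centralizer in $\operatorname{Lie}G$ is the irreducible module for the Levi subgroup generated by the highest root vector. If the highest root has $\alpha_i$-coefficient at least $2$, the root space of $\beta$ is not in this centralizer. Then $\beta+\beta'\in\Psi$ for some $\beta'\in\Psi$, a contradiction.

So that coefficient is $1$. As $(B_\ell,\omega_1)$ is excluded, either $G$ is simply laced or we have $(C_\ell,\omega_\ell)$ with $\ell\ge3$. In the latter case the relation
$$2e_1+(e_2+e_3)=(e_1+e_2)+(e_1+e_3)$$
and its permutations rule out every $\beta$. In the simply laced case, the $\alpha_K$ with $i\in K$ are all conjugate under the reflections $s_j$, $j\neq i$, as one sees by adding one node at a time. These reflections preserve $\Psi$, so the claim fails for all these $\alpha_K$, and they all lie in $\mathcal B_i$. Thus the whole diagram is a path starting at $i$, and $\lambda$ is exceptional.
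\end{proof}

\begin{proof}[Proof of theorem \ref{canonical}]
Take $X=G/P_\lambda$, $L=L_\lambda$ and $H=T/Z(G)$, acting on $V(k\lambda)_\chi$ with weight $\chi-k\mu$. Then $R=R(\lambda,\mu)$. Primitivity gives
\begin{equation}\label{interior}
\langle\mu,w\omega_j^\vee\rangle\le\mu^j<\lambda^j\qquad\text{for all $w\in W$ and all $j$}.
\end{equation}
So $\mu$ is interior to the convex hull of $W\lambda$, and a general point of $Y$ is stable. By proposition \ref{roots}, $\dim X=|\Psi|>\dim H$, so $\dim Z\ge2$.

A prime divisor $D\subset X$ meets some $W$-translate of the big cell. This is an affine space whose coordinates have weights $-w\Psi$. At most one coordinate vanishes identically on $D$; we invert the others. By proposition \ref{roots} the resulting open set has units whose weights form a basis of the character lattice of $H$. These units identify it with a product $H\times U$. So the action is split, and proposition \ref{forms}(2) gives the formula for $\Omega_R$.

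Finally, for dominant $\nu$ and $\eta$, the space $V(\nu)_\eta$ is nonzero exactly when all $(\nu-\eta)^i$ are non-negative integers. This gives the lowest degree.
\end{proof}

The following observation will be used twice.

\begin{proposition}\label{depth}
Let $R$ be a graded Cohen--Macaulay domain of dimension at least $2$, and let $f\in\Omega_R$ be homogeneous and nonzero. If $fR$ and $\Omega_R$ agree in all large degrees, then $fR=\Omega_R$.
\end{proposition}

\begin{proof}
The quotient $C=\Omega_R/fR$ has finite length, so there is an exact sequence $H^0_{\mathfrak m}(\Omega_R)\to C\to H^1_{\mathfrak m}(fR)$. Both ends vanish.
\end{proof}

\section{Proof of theorem \ref{main}.}\label{secmain}

We work in the factorial ring $\bigoplus_\nu V(\nu)$, the Cox ring of $G/B$. The root vectors $E_\beta$ act on it by derivations, and every nonzero element of $V(\omega_i)$ is prime. A \emph{chamber weight of type $i$} is a weight $\gamma=w\omega_i$. We put $\gamma^\vee=w\omega_i^\vee$, and we let $p_\gamma$ span $V(\omega_i)_\gamma$. For the Grassmannian of $2$-planes these are the Pl\"ucker coordinates, which are the pipes of \cite{M}. Define
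$$\delta_\gamma(\nu,\eta)=\langle\eta,\gamma^\vee\rangle-\nu^i+\nu_i.$$
The thresholds $b_i$ enter through the identity
\begin{equation}\label{shift}
\delta_\gamma(k\lambda-\kappa,k\mu)=k\,\delta_\gamma(\lambda,\mu)+b_i.
\end{equation}

\begin{proposition}\label{order}
Every element of $V(\nu)_\eta$ vanishes to order at least $\delta_\gamma(\nu,\eta)$ along $p_\gamma=0$.
\end{proposition}

\begin{proof}
By Weyl symmetry we may take $\gamma=\omega_i$. The weight space is spanned by words in the $E_{-\alpha_j}$ applied to $\prod_jp_{\omega_j}^{\nu_j}$, and $E_{-\alpha_i}$ occurs $(\nu-\eta)^i$ times in each word. Each occurrence lowers the order along $p_{\omega_i}=0$ by at most one. The other letters kill $p_{\omega_i}$, so they do not lower it.
\end{proof}

\begin{proposition}\label{unstable}
Let $(\lambda,\mu)$ be primitive. A prime divisor $D\subset G/P_\lambda$ with no stable point is defined by some $p_\gamma$ with $\delta_\gamma(\lambda,\mu)\ge0$.
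\end{proposition}

\begin{proof}
Let $x\in D$ be general. By the Hilbert--Mumford criterion there is a coweight $\xi\ne0$ such that $\langle\chi-\mu,\xi\rangle\le0$ whenever an element of $V(\lambda)_\chi$ is nonzero at $x$. Write $\xi=\sum_jt_j\,w\omega_j^\vee$ with all $t_j\ge0$. By \eqref{interior}, $\langle w\lambda-\mu,\xi\rangle>0$. So $\prod_jp_{w\omega_j}^{\lambda_j}$ vanishes at $x$, and $D$ is defined by $p_\gamma$ for some $\gamma=w\omega_i$.

The product $\prod_jp_{ws_i\omega_j}^{\lambda_j}$ is not divisible by $p_\gamma$, hence
$$\sum_jt_j\langle ws_i\lambda-\mu,w\omega_j^\vee\rangle\le0.$$
The pairings with $j\ne i$ are positive by \eqref{interior}. The one with $j=i$ equals $-\delta_\gamma(\lambda,\mu)$, and it cannot be positive as well.
\end{proof}

To a thin pair $(\nu,\eta)$ we attach a monomial $f_{\nu,\eta}\in V(\nu)_\eta$. A node $i$ with $c_i=0$ contributes $p_{\omega_i}^{\nu_i}$. A string $(j_1,\dots,j_q)$ with $j_1=i$ contributes $\prod_{s=0}^qp_{\gamma_s}^{N_s}$, where
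$$\gamma_s=s_{j_s}\cdots s_{j_1}\omega_i=\omega_i-\alpha_{j_1}-\dots-\alpha_{j_s},$$
$$N_0=\nu_i-c_{j_1},\qquad N_s=c_{j_s}-c_{j_{s+1}}\quad(0<s<q),\qquad N_q=c_{j_q}.$$
We have $\eta_{j_s}=N_{s-1}-N_s$, so $N_0\ge\dots\ge N_q>0$. Since $\gamma_s^\vee=\omega_i^\vee-\alpha_{j_1}^\vee-\dots-\alpha_{j_s}^\vee$, we also get
$$\delta_{\gamma_s}(\nu,\eta)=\nu_i-c_i-\eta_{j_1}-\dots-\eta_{j_s}=N_s.$$
Likewise $\delta_{\omega_i}(\nu,\eta)=\nu_i$ if $c_i=0$. Thus
\begin{equation}\label{exponents}
\text{each $p_\gamma$ dividing $f_{\nu,\eta}$ has exponent exactly $\delta_\gamma(\nu,\eta)$.}
\end{equation}

The next proposition generalizes the pipe swapping argument of \cite{M}. It is close to the Berenstein--Zelevinsky classification of weights of multiplicity one \cite{BZ}, but we prove it directly.

\begin{proposition}\label{thin}
Let $\nu,\eta$ be dominant. If $V(\nu)_\eta$ is spanned by a single monomial $f=\prod_{\gamma\in\Gamma}p_\gamma^{N_\gamma}$, with all $N_\gamma>0$, then $(\nu,\eta)$ is thin.
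\end{proposition}

\begin{proof}
Suppose that $\gamma,\gamma'\in\Gamma$ and that a root $\beta$ has $\langle\gamma,\beta^\vee\rangle>0>\langle\gamma',\beta^\vee\rangle$. Replacing a factor $p_\gamma p_{\gamma'}$ of $f$ by $(E_{-\beta}p_\gamma)(E_\beta p_{\gamma'})$ gives a nonzero element of $V(\nu)_\eta$, hence a multiple of $f$. By unique factorization $E_{-\beta}p_\gamma$ is a multiple of $p_{\gamma'}$. So in this situation
\begin{equation}\label{swap}
\text{$\gamma$ and $\gamma'$ have the same type, and $\gamma-\gamma'=\beta$.}
\end{equation}

Let $\Gamma_i$ be the set of elements of type $i$, and suppose it is nonempty. Two distinct chamber weights of type $i$ are always separated in this way by a root in $W\alpha_i$. Indeed, after conjugation the first is $\omega_i$ and the second pairs non-negatively with $\alpha_j^\vee$ for all $j\ne i$; not being dominant, it pairs negatively with $\alpha_i^\vee$. By \eqref{swap}, the differences of distinct elements of $\Gamma_i$ are roots of the same length. So $\Gamma_i$ is a regular simplex, and we can list it as $\gamma_0,\dots,\gamma_q$ by strictly decreasing height.

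If $\gamma_s\ne\omega_i$, choose $j$ with $\langle\gamma_s,\alpha_j^\vee\rangle<0$. As $\eta=\sum N_\gamma\gamma$ is dominant, some element of $\Gamma$ pairs positively with $\alpha_j^\vee$. Then \eqref{swap} gives $\gamma_s+\alpha_j\in\Gamma_i$. It follows that $\gamma_0=\omega_i$, and that $\gamma_{s-1}-\gamma_s$ is a simple root $\alpha_{j_s}$. Consecutive edges of a regular simplex have the Gram matrix of type $A_q$, so $(j_1,\dots,j_q)$ is a string if $q>0$.

Since $\gamma_{s-1}$ and $\gamma_s$ have equal length, they pair with $\alpha_{j_s}^\vee$ to $1$ and $-1$. In particular $j_1=i$. Moreover \eqref{swap} forces every element of $\Gamma_{i'}$, $i'\ne i$, to be orthogonal to $\alpha_{j_s}$. Applied to $\omega_{i'}$, this gives $\nu_{j_s}=0$ for $s\ge2$. Applied to differences in $\Gamma_{i'}$, it shows that different strings are disjoint and non-adjacent. So they are the connected components of the support of $\nu-\eta$.
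\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Suppose first that (1) holds, and put $f=f_{\nu,a\mu}$. The smallest exponent on a string is $c_{j_q}$. So (2) says that each $p_\gamma$ of type $i$ dividing $f$ has exponent at least $b_i$. By \eqref{shift} and \eqref{exponents}, this is equivalent to
\begin{equation}\label{reform}
\delta_\gamma(\lambda,\mu)\ge0\quad\text{for each $p_\gamma$ dividing $f$.}
\end{equation}

Assume (1) and (2). For $k\ge a$ and $p_\gamma$ dividing $f$, we have $\delta_\gamma(k\lambda-\kappa,k\mu)\ge\delta_\gamma(\nu,a\mu)$. By proposition \ref{order} and \eqref{exponents}, $f$ divides every element of $V(k\lambda-\kappa)_{k\mu}$, and the quotient lies in $R_{k-a}$. Theorem \ref{canonical} and proposition \ref{depth} now give $\Omega_R=fR$.

Conversely, let $f\in V(\nu)_{a\mu}$ generate $\Omega_R$. It spans this weight space. By proposition \ref{forms}(1) its zeros are contracted, so they contain no stable point. By proposition \ref{unstable}, $f$ is a monomial in the $p_\gamma$ up to a scalar, and it satisfies \eqref{reform}. Proposition \ref{thin} gives (1). Hence $f$ is a multiple of $f_{\nu,a\mu}$, and (2) follows.
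\end{proof}

\begin{proof}[Proof of corollary \ref{points}]
Order $\br$ decreasingly. The pair $(d\omega_m,\br)$ is primitive and not exceptional, with $\kappa=n\omega_m$ and $b_m=m(n-m)-n$. A thin pair with $\nu=(ad-n)\omega_m$ has at most one string. It starts at $m$ and runs to the right or to the left. The $\gamma_s$ are accordingly the sets
$$\{1,\dots,m-1,m+s\}\qquad\text{or}\qquad\{1,\dots,m+1\}\setminus\{m+1-s\}.$$
The vector $a\br-\sum N_s\gamma_s$ is constant, and its entries sum to $amd-m(ad-n)=mn$. This gives the stated expression. Conversely, any such expression can be permuted into one of these two forms with $N_0\ge N_1\ge\cdots$. Then $\br$ is decreasing, and conditions (1) and (2) hold.
\end{proof}

\section{Proof of theorem \ref{flags}.}\label{secflags}

We use the setting of section \ref{seccanonical} with $X=\prod_jG/P_{\lambda(j)}$, $L=L_{\bl}$ and $H=G/Z(G)$. The second half of the next proof uses local quivers, as in Le Bruyn and Procesi \cite{LP}.

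\begin{proposition}\label{unram}
Under the hypotheses of theorem \ref{flags}, the action is unramified.
\end{proposition}

\begin{proof}
Suppose first that $G\ne SL_2$ and that three weights are regular. We show that the action on $(G/B)^3$ is split, which implies the same for $X$. The loci where two of the three flags are not opposite have no common component for different pairs. So after renumbering, a given prime divisor meets the open set where the first flag is opposite to the other two. This set is $H\times_SA$, where $S=T/Z(G)$ and $A$ is a big cell. Invert the coordinates of $A$ whose zero loci do not contain the divisor; at most one is left out. By proposition \ref{roots} this turns $A$ into a product $S\times U$, and the open set into $H\times U$.

Now let $G=SL_m$. Let $E\subset Z$ be a prime divisor, and let $y\ne0$ be a point with closed orbit over a general point of $E$. Let $x\in X$ be its image. The stabilizer of $x$ in $GL_m$ is the group of units of the algebra $\mathcal E$ of endomorphisms preserving all the flags, so it is connected. It acts on the line through $y$ by a character of finite order, since the orbit is closed. Hence it fixes $y$, and it is reductive by Matsushima's criterion. Thus $\mathcal E=\prod_v\End(\C^{d_v})$.

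Let $K\subset H$ be the stabilizer of $y$. The normal space $N$ to the orbit is the sum of a trivial line and the cokernel of
$$\End(\C^m)\to\bigoplus_j\End(\C^m)/\mathfrak p_j,$$
where $\mathfrak p_j$ is the algebra preserving the $j$-th flag. This cokernel is an $\mathcal E$-bimodule, so it is the space of representations of dimension $(d_v)$ of a quiver. Write $N=N^K\oplus N'$, where $N'$ consists of the representations with traceless loops.

By Luna's slice theorem \cite{Lu}, over an \'etale neighborhood of $\pi(y)$ the map $\pi$ is
$$H\times_KN\to N^K\times N'/\!/K.$$
The closed orbits with stabilizer conjugate to $K$ form $N^K\times\{0\}$. As $\pi(y)$ is general in $E$, we get $\dim N'/\!/K\le1$. If $K$ is trivial there is nothing to prove. Otherwise $0\in N'$ is not stable, while a general point is. So $N'/\!/K$ is a cone of dimension one, and every nonzero closed orbit is stable. In other words, every nonzero semisimple representation in $N'$ is simple.

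A traceless diagonal matrix now shows that there is no loop at a vertex with $d_v\ge2$. So $N'$ is the representation space of a quiver without loops, and this quiver has an oriented cycle. Put nonzero maps between chosen lines along a shortest cycle, and zero on complements and on all other arrows. The result is semisimple, hence simple. So all $d_v=1$ and the cycle visits every vertex. There are no other arrows, since $\dim N'/\!/K=1$. Thus $N'\to N'/\!/K$ is $(z_1,\dots,z_q)\mapsto z_1\cdots z_q$. Outside codimension two this map is smooth and the stabilizers are trivial.
\end{proof}

We identify divisors on $X$ with their pullbacks to $(G/B)^n$. An invariant effective divisor has an invariant equation, since $G$ is semisimple. For any tuple $\bw$ consider the irreducible variety
$$\mathcal X_\bw=\{(z,g_1B,\dots,g_nB)\ :\ z\in g_jX_{w_j}\text{ for all }j\}.$$
Let $\mathcal X^\circ_\bw$ be the open subset defined by the Schubert cells, and let $D_\bw$ be the image of $\mathcal X_\bw$ in $(G/B)^n$.

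The condition $\sum\operatorname{codim}X_{w_j}=\dim G/Q_i+1$ means that $\dim\mathcal X_\bw=\dim(G/B)^n-1$. In that case $\epsilon_\bw$ is the class of the pushforward of $[\mathcal X_\bw]$, as in \cite{BKi}. To see this, intersect with a general translate of the Schubert curve of the node $k$ in the $j$-th factor, and use Kleiman transversality. Along this curve $X_{w_j}$ sweeps out $X_{s_kw_j}$ birationally if the latter is larger, and does not move otherwise. In particular, for a wall, $D_\bw$ is a prime divisor and $\epsilon_\bw$ is a positive multiple of its class.

\begin{proposition}\label{limit}
Let $x$ be in the image of $\mathcal X_\bw^\circ$. There are $g(1),g(0)\in G^n$, with $g(1)$ representing $x$, such that every invariant section $h$ of any class $\bn$, viewed as a function on $G^n$, satisfies:
\begin{enumerate}
\item $h(g(1))=0$ if $\delta_\bw(\bn)>0$;
\item $h(g(1))=h(g(0))$ if $\delta_\bw(\bn)=0$;
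\item $h(g(0))=0$ if $\delta_\bw(\bn)<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
After translation by $G$, the point $x$ is represented by $(q_jw_j^{-1})_j$ with $q_j\in Q_i$. Choose $c>0$ such that $\xi=-c\,\omega_i^\vee$ is a cocharacter, and put $g(t)=(\xi(t)q_j\xi(t)^{-1}w_j^{-1})_j$. This extends to $t=0$. Invariance, together with the rule $h(gb)=\bn(b)^{-1}h(g)$ for $b\in B^n$, gives $h(g(1))=t^{c\,\delta_\bw(\bn)}h(g(t))$ for $t\neq0$.
\end{proof}

The uniqueness step in the next proof is a variant of Kempf's argument \cite{Ke}.

\begin{proposition}\label{wall}
Let $\bn\in\Pic X$ have a positive multiple with a nonzero invariant section. Let $D\subset X$ be a prime divisor on which all invariant sections of all positive multiples of $\bn$ vanish. Then there is a wall $\bw$ with $D_\bw=D$, $\epsilon_\bw=[D]$ and $\delta_\bw(\bn)>0$.
\end{proposition}

\begin{proof}
Fix $x=(g_jB)_j\in D$, with lift $\hat x\in\bigotimes_jV(\nu(j))^*$. For a rational cocharacter $\xi$ of $G$, let $m(\xi)$ be the least weight of $\xi$ occurring in $\hat x$. Let $\phi(\xi)$ be the sum of the absolute values of the weights of $\xi$ on $\operatorname{Lie}G$.

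On the cocharacters of a maximal torus, $m$ is a minimum of linear forms, so it is superadditive. If $\xi=g\xi_0g^{-1}$ with $\xi_0$ antidominant and $g\in g_jBw_jB$ for all $j$, then $m(\xi)=-\sum_j\langle\nu(j),w_j\xi_0\rangle$. So $m$, like $\phi$, is linear on each Weyl chamber. The edges of the chambers are spanned by the cocharacters $g(-\omega_i^\vee)g^{-1}$. The value of $m$ on such a cocharacter depends only on $z=gQ_i$: it is $\delta_\bw(\bn)$, where $(z,x)\in\mathcal X^\circ_\bw$.

Hence the maximum $M$ of $m/\phi$ is attained at some $z\in G/Q_i$, and $M>0$ by the Hilbert--Mumford criterion. Suppose that it is also attained at $z'\ne z$ in $G/Q_i$. In a maximal torus fixing both points, they give distinct Weyl conjugate cocharacters $\zeta,\zeta'$. Some root is positive on one and negative on the other. Therefore
$$m(\zeta+\zeta')\ge M\big(\phi(\zeta)+\phi(\zeta')\big)>M\phi(\zeta+\zeta'),$$
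which is absurd. So $x$ has exactly one preimage in $\mathcal X_\bw^\circ$, for some $\bw$ with $\delta_\bw(\bn)>0$.

There are finitely many tuples, so one $\bw$ serves for a dense set of $x\in D$. The irreducible variety $D_\bw$ contains $D$. By proposition \ref{limit}(1) it lies in the zero set of a nonzero invariant section $h$ of some class $k\bn$, $k>0$. Thus $D_\bw=D$, the map $\mathcal X_\bw\to D$ is birational, and $\epsilon_\bw=[D]$.

Finally, write $h=p^vh'$, where $p$ is the equation of $D$ and $p\nmid h'$. Proposition \ref{limit}(1) applied to $h'$ gives $\delta_\bw(k\bn-v\epsilon_\bw)\le0$. Hence $\delta_\bw(\epsilon_\bw)>0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{flags}]
Suppose that $a\bl=\bk+\sum N_\bw\epsilon_\bw$ with pairwise orthogonal walls. Applying $\delta_\bw$ shows that $N_\bw\ge b_\bw$ is equivalent to $\delta_\bw(\bl)\ge0$.

Let $\theta$ of degree $a$ generate $\Omega_R$. By propositions \ref{forms}(1) and \ref{unram}, the divisor of $\tilde\theta$ on $X$ is $\sum N_sD_s$, with distinct, invariant, contracted prime divisors $D_s$. Its class is $a\bl-\bk$. Fix $s$, and for $M\ge1$ put
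$$\bn_M=M\bl+[D_s]+M^2\sum_{t\ne s}[D_t].$$
Some positive multiple of $\bn_M$ has a nonzero invariant section. Let $p_t$ be the equation of $D_t$. If $h$ is an invariant section of $k\bn_M$, then $h/(p_s^k\prod_{t\ne s}p_t^{kM^2})$ is an invariant rational function on $Y$ with contracted poles, so it is regular. Thus $h$ vanishes on $D_s$.

Proposition \ref{wall} gives a wall $\bw$ with $D_\bw=D_s$, $\epsilon_\bw=[D_s]$ and $\delta_\bw(\bn_M)>0$. One wall serves for infinitely many $M$. For $t\ne s$ the section $p_t$ does not vanish on $D_s$, so $\delta_\bw([D_t])\le0$ by proposition \ref{limit}(1). Letting $M$ grow, we find first that all these $\delta_\bw([D_t])$ vanish, and then that $\delta_\bw(\bl)\ge0$. Doing this for each $s$ gives the required family.

Conversely, assume that such a family is given. The product of the $N_\bw$-th powers of the equations of the pushforwards of $[\mathcal X_\bw]$ is an invariant rational section $\tilde\theta$ of $K_X\otimes L^a$. Its zeros and poles are among the $D_\bw$. We claim that every prime divisor $E\subset Z$ is dominated by a prime divisor outside the family. Then \eqref{orders} shows that $\theta$ has divisor zero, so it generates $\Omega_R$.

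To prove the claim we may assume that the cone over some $D_\bw$ in the family dominates $E$. Since $E$ is not the vertex, proposition \ref{limit}(1) forces $\delta_\bw(\bl)=0$. Choose a nonzero homogeneous $u\in R$ vanishing on $E$. The form $\delta_\bw$ is zero on the divisor of $u$ in $X$, and positive on its component $D_\bw$. So it is negative on another component $D'$. By orthogonality, $D'$ is not in the family. For general $x\in D_\bw$, proposition \ref{limit} shows that $g(0)$ lies on $D'$ and has the same image in $Z$ as $g(1)$. So the closure of the image of the cone over $D'$ contains $E$. It is irreducible and lies in the zero set of $u$, so it equals $E$.
\end{proof}

\section{Proof of theorem \ref{rest}.}\label{secrest}

In the remaining cases the Hilbert function factors. We first record what this means for the Gorenstein property.

\begin{proposition}\label{product}
Let $R$ and $S^1,\dots,S^s$, $s\geq1$, be graded domains with rational singularities. Suppose that each $S^t$ has dimension at least $2$ and is nonzero in all large degrees, and that $\dim R_k=\prod_t\dim S^t_k$ for all $k$. Then $R$ is Gorenstein with $a$-invariant $a$ if and only if every $S^t$ is.
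\end{proposition}

\begin{proof}
The canonical module of a graded ring with rational singularities lives in positive degrees \cite{Fl}. So the Hilbert function agrees with a quasi-polynomial $P$ for all $k\ge0$, and the canonical module has dimension $|P(-k)|$ in degree $k>0$, see \cite[\S4.4]{BH}. Hence
$$\dim(\Omega_R)_k=\prod_t\dim(\Omega_{S^t})_k.$$
If every $S^t$ is Gorenstein with $a$-invariant $a$, then the torsion free module $\Omega_R$ has the Hilbert function of $R(-a)$. So it is isomorphic to $R(-a)$.

Conversely, if $\Omega_R\cong R(-a)$, each $\Omega_{S^t}$ has a nonzero element of degree $a$. So $\dim(\Omega_{S^t})_k\ge\dim S^t_{k-a}>0$ for large $k$. The products over $t$ agree, so equality holds for each $t$, and proposition \ref{depth} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{rest}]
Part (1) holds because the weight spaces of symmetric powers of the standard module and of its dual have dimension one.

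In part (2), $\bigoplus_kV(k\omega_1)=\C[x_i,y_i,z]/(z^2-\sum_{i=1}^\ell x_iy_i)$. Put $u_i=x_iy_i$, and let $C=\C[u_1,\dots,u_{\ell-1},z]$ with $\deg u_i=2$ and $\deg z=1$. Then $V(k\lambda)_{k\mu}=x^{k\mu}C_{ke}$, so $R$ is the $e$-th Veronese subring of $C$. Local cohomology commutes with Veronese subrings, so $(\Omega_R)_k=C_{ke-2\ell+1}$. The lowest degree is $a=\lceil(2\ell-1)/e\rceil$. Put $t=ae-2\ell+1$. Since $\dim C_j=\binom{\lfloor j/2\rfloor+\ell-1}{\ell-1}$, the ring is Gorenstein exactly when $\lfloor(t+ke)/2\rfloor=\lfloor ke/2\rfloor$ for all $k\ge0$. This means that $t=0$, or that $t=1$ and $e$ is even.

In part (3), let $J$ be the subdiagram. The space $V(k\lambda)_{k\mu}$ is obtained from the highest weight vector by the $E_{-\alpha_j}$ with $j\in J$. It is therefore a weight space of an irreducible module for the Levi subgroup of $J$, that is, the tensor product of the weight spaces for the components of $J$. The discarded factors have dimension one in every degree. If no factor remains, then $R=\C[t]$. Otherwise proposition \ref{product} applies.
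\end{proof}

The same proposition completes theorem \ref{flags}. Assume that $G=SL_m$ or that three weights are regular, and that $R(\bl)\ne\C$.

If there is a stable point, the general stabilizer of $H$ on $X$ is trivial. For $SL_m$ it is finite and connected, and in the other case the action is split. So $\C^*$ acts faithfully on $Z$, and $R(\bl)$ is nonzero in all large degrees. If moreover $\dim X=\dim G$, then $R(\bl)=\C[t]$ with $\deg t=1$. Such factors are discarded below. Suppose now that there is no stable point.

\emph{Three regular weights.} Apply the Hilbert--Mumford criterion to a general point, using the function $m$ from the proof of proposition \ref{wall}. We obtain a tuple $\bw$ with $D_\bw=(G/B)^n$ and $\delta_\bw(\bl)=0$. By proposition \ref{limit}(1), $\delta_\bw\le0$ on the cone spanned by the classes with invariant sections. By \cite{BKu}, this cone is cut out by dominance and by inequalities $\delta_\bu\le0$ for certain tuples with $\prod_j[X_{u_j}]=[\mathrm{pt}]$. So $\delta_\bw$ is a non-negative combination of defining forms which vanish at $\bl$. It depends on the regular entries, so one of these forms is a $\delta_\bu$.

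For such a $\bu$, with the $u_j$ minimal coset representatives, Roth's reduction theorem \cite{Ro} says that $R(\bl)$ has the Hilbert function of the ring of the weights $u_j^{-1}\lambda(j)$ for the semisimple part of the Levi subgroup of $Q_i$. Regularity and the root lattice condition pass to each simple factor. By induction on the rank, the Hilbert function is a product of Hilbert functions of cases with a stable point. Proposition \ref{product} and theorem \ref{flags} then decide the Gorenstein property.

\emph{The group $SL_m$.} Here $R(\bl)$ is a ring of semi-invariants of a star quiver. Let a general configuration have $c_t$ Jordan--H\"older factors of the $t$-th dimension vector, and let $S^t$ be the ring for that dimension vector with the induced weights. It has a stable point. By the theorem of Derksen and Weyman on stable decompositions \cite{DW},
$$R(\bl)_k\cong\bigotimes_t\operatorname{Sym}^{c_t}(S^t_k),$$
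and $c_t=1$ whenever $\dim S^t\ge3$.

If $\dim S^t=2$, then $\operatorname{Proj}S^t$ is a normal unirational curve. The line bundle descends to it, because stabilizers are connected. So $\dim S^t_k=ke_t+1$ for some $e_t$, and the $t$-th factor has dimension $\binom{ke_t+c_t}{c_t}$. This is the Hilbert function of the $e_t$-th Veronese ring of $\PP^{c_t}$. By proposition \ref{product}, if $\dim R(\bl)\ge2$, then $R(\bl)$ is Gorenstein with $a$-invariant $a$ exactly when $ae_t=c_t+1$ for each $S^t$ of dimension $2$, and each $S^t$ of larger dimension satisfies theorem \ref{flags} with this $a$.

\section{The $a$-invariant}\label{secainv}

Theorem \ref{main} parametrizes the Gorenstein pairs by thin pairs, so the possible $a$-invariants are governed by congruences.

\begin{proof}[Proof of theorem \ref{ainv}]
Given a Gorenstein pair, take the strings of theorem \ref{main}. They start in $I$, since $\nu_{j_1}=\sum N_s>0$. Outside the strings we have $a(\lambda-\mu)^j=\kappa^j$, and at non-initial nodes we have $a\lambda_j=\kappa_j$.

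Conversely, let the strings be given. On each string choose successively $c_{j_q},\dots,c_{j_1},\nu_{j_1}$, with $c_j\equiv-\kappa^j$ and $\nu_{j_1}\equiv-\kappa_{j_1}$ modulo $a$, so large that
$$N_0\ge\dots\ge N_q\ge\max(1,b_{j_1}).$$
For $i\in I$ outside the strings choose $\nu_i\ge\max(0,b_i)$ with $\nu_i\equiv-\kappa_i$. Set all other $\nu_j$ and $c_j$ to zero. Then $\eta=\nu-\sum c_j\alpha_j$ is dominant, and $(\nu,\eta)$ is thin. The congruences make $\lambda=(\nu+\kappa)/a$ and $\mu=\eta/a$ a primitive pair with support $I$. It satisfies both conditions of theorem \ref{main}.

For the Grassmannian, $\kappa^j=j(n-m)$ for $j\le m$, and $\kappa^j=m(n-j)$ for $j\ge m$. A string starting at $m$ misses the node $1$ or the node $n-1$, so $a\mid n-m$ or $a\mid m$. The strings $(m,\dots,n-1)$ and $(m,\dots,1)$ realize all such $a$.
\end{proof}

\begin{example}
For six points in $\PP^2$ the threshold is $3$. The weights $\br=(2,2,2,1,1,1)$ satisfy $3\br=(3,\dots,3)+3(e_1+e_2+e_3)$, so their ring is Gorenstein with $a$-invariant $3$. For $\br=(5,5,5,3,3,3)$ we have $a=1$ and multiplicity $2$. The lowest degree of the canonical module has dimension one, but the ring is not Gorenstein.
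\end{example}

\begin{example}
Let $\mu=0$, and let $\lambda\neq0$ be a non-exceptional dominant weight in the root lattice. A nonzero dominant weight involves every simple root, so $(\nu,0)$ can be thin with $\nu\ne0$ only in type $A$. In all other types $R(\lambda,0)$ is Gorenstein exactly when $\kappa$ is an integer multiple of $\lambda$. For $SL_n$, $n\geq3$, and $\lambda$ regular, we have $\kappa=2\rho$ and $b_1=b_{n-1}=n-3$. The ring is Gorenstein exactly when some $a\lambda$ equals $2\rho+nc\,\omega_1$ or $2\rho+nc\,\omega_{n-1}$, where $c$ is an integer with $c=0$ or $c\ge n-3$.
\end{example}

\begin{thebibliography}{BBS}

\bibitem[BBS]{BBS} L. Barban, M. Bianco and L. E. Sol\'a Conde, \emph{Maximal geometric quotients of flag varieties}, arXiv:2610.37163.

\bibitem[BKi]{BKi} P. Belkale and J. Kiers, \emph{Extremal rays in the Hermitian eigenvalue problem for arbitrary types}, arXiv:1803.03350.

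\bibitem[BKu]{BKu} P. Belkale and S. Kumar, \emph{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. 166 (2006).

\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, \emph{When is the multiplicity of a weight equal to 1?}, Funct. Anal. Appl. 24 (1990).

\bibitem[Bo]{Bo} J.-F. Boutot, \emph{Singularit\'es rationnelles et quotients par les groupes r\'eductifs}, Invent. Math. 88 (1987).

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[DW]{DW} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011).

\bibitem[FM]{FM} T. Faust and C. Manon, \emph{The Gorenstein property for projective coordinate rings of the moduli of parabolic $\mathrm{SL}_2$-principal bundles on a smooth curve}, arXiv:1606.00507.

\bibitem[Fl]{Fl} H. Flenner, \emph{Rationale quasihomogene Singularit\"aten}, Arch. Math. 36 (1981).

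\bibitem[HH]{HH} M. Hering and B. Howard, \emph{The ring of evenly weighted points on the line}, arXiv:1211.3941.

\bibitem[Ke]{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[Kn]{Kn} F. Knop, \emph{Der kanonische Modul eines Invariantenrings}, J. Algebra 127 (1989).

\bibitem[LP]{LP} L. Le Bruyn and C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990).

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973).

\bibitem[M]{M} C. Manon, \emph{Gorenstein semigroup algebras of weighted trees and ordered points on the projective line}, J. Algebra 354 (2012), 110--120; arXiv:0810.1353.

\bibitem[Ro]{Ro} M. Roth, \emph{Reduction rules for Littlewood--Richardson coefficients}, Int. Math. Res. Not. (2011); arXiv:1004.5133.

\bibitem[ST]{ST} H. Sepp\"anen and V. V. Tsanov, \emph{Unstable loci in flag varieties and variation of quotients}, arXiv:1607.04231.

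\bibitem[St]{St} R. P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.

\bibitem[Zh]{Zh} V. S. Zhgoon, \emph{Variation of Mumford's quotients for the maximal torus action on a flag variety}, arXiv:math/0610014.

\end{thebibliography}

\end{document}
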